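\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\rew}{\longrightarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\cas}{\mathsf{case}}
\newcommand{\unp}{\mathsf{open}}
\newcommand{\abo}{\mathsf{abort}}
\newcommand{\mem}{\mathit{mem}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\Gate}{\mathit{Gate}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\Ex}{\mathit{Ex}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Slot}{\mathit{Slot}}
\newcommand{\acc}{\mathsf{A}}
\newcommand{\timp}{\mathbin{\tilde{\Rightarrow}}}
\newcommand{\tor}{\mathbin{\tilde{\vee}}}

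\title{Strong Normalization Modulo Singles Out Intuitionistic
  Propositional Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We prove that a propositional formula can be added consistently, as an
axiom scheme, to every strongly normalizing theory in deduction modulo
if and only if it is an intuitionistic theorem. Every other formula is
refuted by a finite, orthogonal and terminating rewrite system whose
natural deduction proofs strongly normalize. For a formula without
disjunction one rewrite rule is enough, and the system then has a
pre-model and intuitionistic cut elimination. In particular a pre-model
does not entail super-consistency, which was an open question. It does
not even entail classical consistency.

We turn a finite Kripke countermodel into a variant of Russell's
paradox that becomes a contradiction once the formula is assumed. We
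then show that no intuitionistic proof, whatever its hypotheses, can
make this paradox loop. The argument combines reducibility candidates
with the sequentiality of proof reduction.
\end{abstract}

\section{Introduction}\label{sec:intro}

In deduction modulo \cite{DHK} a theory is given by rewrite rules
rather than axioms, and inferences are made up to the congruence that
the rules generate. Rules on propositions are expressive enough for
arithmetic and higher-order logic. They can also destroy normalization:
modulo Crabb\'e's rule $P \rew Q \wedge \neg P$, the proposition
$\neg Q$ is provable but has no normal proof.

Two general criteria rule this out. The first, due to Dowek and Werner
\cite{PNM}, asks for a \emph{pre-model}, that is, a model valued in
reducibility candidates. It yields strong normalization in
intuitionistic natural deduction. To reach the classical sequent
calculus, they ask for another pre-model, for the double-negation
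translation of the rules. The second criterion is Dowek's
\emph{super-consistency} \cite{TVA}, which asks for models in a whole
class of algebras. Allali and Hermant \cite{AH} proved that it is stable
under $A$-translation, so that it covers the intuitionistic and the
classical calculi at once (see also \cite{BHH}). They ask whether a
pre-model already entails super-consistency, and Dowek \cite{Survey}
asks whether strong normalization does.

Behind these questions lies a more basic one. Suppose we only know that
the intuitionistic proofs of a theory strongly normalize. To which
stronger logics does this knowledge carry over? Normalization holds
under arbitrary hypotheses, including instances of the excluded middle,
so one could hope to get at least classical consistency.

We show that it carries over to no stronger propositional logic.
\begin{itemize}
\item If $\varphi$ is not an intuitionistic theorem, then some finite,
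  orthogonal, terminating and strongly normalizing rewrite system
  proves the negation of the universal closure of an instance of
  $\varphi$. One decidable strongly normalizing system does so for all
  such $\varphi$ (Theorem~\ref{thm:main}).
\item If moreover $\varphi$ has no disjunction, the system can be taken
  to be a single rule with a pre-model, and then commutative cuts can
  be eliminated too (Theorem~\ref{thm:one}).
\end{itemize}
The first statement is about the usual reduction of proof-terms, without
commutative cuts. The second answers both questions above in the
negative.

An example shows the mechanism in its simplest form. Write
$x \subseteq y$ for $\forall z\,(z \in x \imp z \in y)$ and consider
\[
r \in r \;\rew\; \neg \forall y\,(r \in y \,\vee\, \neg\, r \subseteq y).
\]
Classically the quantified proposition is equivalent to $r \in r$, so
the rule is contradictory. In reducibility candidates, however,
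$\forall$ is an intersection and intersections distribute over $\vee$.
The two occurrences of $y$ then vary independently, and the right-hand
side no longer depends on the value of $r \in r$. For weaker axioms,
such as that of Kreisel and Putnam, we need a finer argument: a
proof-term is evaluated sequentially, and so it cannot pass all the
tests drawn from a Kripke countermodel.

Several ingredients come from earlier work. Hiding Russell's paradox
behind a quantifier, so that rewriting terminates, is due to Dowek and
Werner \cite{PNM}. The distribution of $\forall$ over $\vee$ is
Troelstra's uniformity principle \cite{TvD}. The lemmas of
Sect.~\ref{sec:refuted} that turn a countermodel into an instance are
variants of the frame formulas of Jankov and Zakharyaschev \cite{CZ}.
Section~\ref{sec:unif} is a syntactic form of parametricity \cite{Rey}
and of the absence of parallel-or \cite{Plo}.

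The closest results that we know of are the following. The theorems of
de Jongh \cite{dJ} and L\"auchli \cite{Lau} characterize intuitionistic
logic through arithmetic and realizability. They give instances that are
unprovable or unrealizable, whereas ours are refuted by a normalizing
theory. Classical principles are known to break some type theories
\cite{BB,Her}, in which proofs may occur inside propositions; this
cannot happen in first-order logic. Cousineau \cite{Cou} gave a semantic
criterion equivalent to strong normalization in minimal deduction
modulo, but it does not address stronger logics.

After the definitions, Sect.~\ref{sec:systems} presents the rewrite
systems. Section~\ref{sec:results} determines what they refute and
proves that they normalize. Section~\ref{sec:logics} collects the
consequences.

\section{Definitions}\label{sec:defs}

\subsection{Rewrite System}

We use one-sorted predicate logic with $\top$, $\bot$, $\wedge$, $\vee$,
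$\imp$, $\forall$, $\exists$. Binary connectives associate to the right,
$\neg A$ is $A \imp \bot$, and an empty conjunction is $\top$.

\begin{definition}[Rewrite system]
A \emph{rule} $P \rew A$ has an atomic left-hand side that contains all
the free variables of $A$. A \emph{rewrite system} is an orthogonal set
of rules: left-hand sides are linear and pairwise non-unifiable. The
congruence it generates is written $\equiv$.
\end{definition}

Terms are never rewritten, and rewrite systems are confluent. Hence
congruent non-atomic propositions have the same main connective and
congruent components, and congruent irreducible propositions are equal.

\subsection{Natural Deduction Modulo}

Intuitionistic natural deduction modulo $R$ has the usual rules, with
propositions taken up to $\equiv$ \cite{PNM}. With $u$ ranging over
first-order terms, its proof-terms are the variables
$\alpha, \beta, \dots$, the \emph{values}
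\[
I,\quad \lambda\alpha.\pi,\quad \langle\pi,\pi'\rangle,\quad \inl\,\pi,
\quad \inr\,\pi,\quad \lambda x.\pi,\quad \langle u,\pi\rangle,
\]
and the \emph{eliminations}
\[
\pi\,\pi',\quad \fst\,\pi,\quad \snd\,\pi,\quad
\cas(\pi,\alpha.\pi_1,\beta.\pi_2),\quad \pi\,u,\quad
\unp(\pi,x\alpha.\pi'),\quad \abo\,\pi .
\]
The \emph{kind} of a value is its outermost constructor, one of the
seven above. In each elimination, $\pi$ is the \emph{principal} subterm.
Reduction $\rhd$ contracts, in any position, an elimination whose
principal subterm is a matching value. For instance
$(\lambda\alpha.\pi)\,\pi' \rhd \pi[\pi'/\alpha]$ and
$\cas(\inl\,\pi,\alpha.\pi_1,\beta.\pi_2) \rhd \pi_1[\pi/\alpha]$. We
freely use the standard facts that reduction is confluent, that typing
is stable under reduction and substitution, and that a typed value
introduces the main connective of its type.

\begin{definition}[Strong normalization]
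A rewrite system is \emph{strongly normalizing} if no proof-term typable
modulo this system, in any context, has an infinite reduction sequence.
\end{definition}

This should not be confused with \emph{termination}, which refers to the
rewriting of propositions. A strongly normalizing system does not prove
$\bot$, because a typed normal term without free proof variables is a
value.

\subsection{Pre-models and Super-consistency}

Let $\SN$ be the set of strongly normalizing proof-terms. A
\emph{candidate} is a subset of $\SN$ that is closed under reduction and
contains every non-value whose one-step reducts it all contains
\cite{GLT}. We write $\CC$ for the set of candidates. It is closed under
non-empty intersections.

A \emph{pre-model} \cite{PNM} is a structure in which predicates take
their values in $\CC$ and congruent propositions have the same
denotation. There $\top$ and $\bot$ denote $\SN$, and the operations we
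need are
\begin{align*}
X \timp Y &= \{\pi\in\SN \mid \text{if } \pi \rhd^* \lambda\alpha.\pi_1
   \text{ and } \pi'\in X \text{ then } \pi_1[\pi'/\alpha]\in Y\},\\
X \tor Y &= \{\pi\in\SN \mid \pi \rhd^* \inl\,\pi_1 \text{ implies }
   \pi_1\in X,\ \pi \rhd^* \inr\,\pi_2 \text{ implies } \pi_2\in Y\},\\
\tilde\forall\, \mathcal{S} &= \{\pi\in\SN \mid \text{if }
   \pi \rhd^* \lambda x.\pi_1 \text{ then }
   \pi_1[u/x]\in \textstyle\bigcap\mathcal{S} \text{ for all } u\}.
\end{align*}
Dowek and Werner prove that a system with a pre-model is strongly
normalizing. To handle commutative cuts they add \emph{ultra-reduction}
rules, which let a $\cas$ or an $\unp$ reduce to any of its branches,
and define candidates and pre-models for this larger relation by the
same clauses. A pre-model for ultra-reduction yields cut elimination in
the intuitionistic sequent calculus modulo \cite{PNM}.

A system is \emph{super-consistent} if it has a model in every full,
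ordered and complete pseudo-Heyting algebra \cite{TVA}. We only need to
know that $\{0,1\}$ is one of these algebras.

\subsection{Refuted Formulas and Kripke Trees}

We reserve the word \emph{formula} for propositional formulas. An
\emph{instance} of a formula is obtained by substituting propositions
for its propositional variables.

\begin{definition}[Refutation]
A rewrite system \emph{refutes} a formula $\varphi$ if, for some
instance $A$ of $\varphi$ with free variables $\bar x$, the proposition
$\neg\forall\bar x\,A$ is provable in intuitionistic natural deduction
modulo this system.
\end{definition}

In that case $\bot$ is provable as soon as $\varphi$ is added to the
logic as an axiom scheme.

For $n\ge 2$, let $T_n$ be the set of sequences of length at most $n$
over $\{1,\dots,n\}$, with the prefix order $\le$. Its elements $s,t$
are \emph{nodes}, with length $|t|$ and coordinates $t_i$. The nodes
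$\ell$ of length $n$ are the \emph{leaves}.

\begin{lemma}\label{lem:tree}
A formula that is not an intuitionistic theorem fails at the root of a
Kripke model on some $T_n$.
\end{lemma}
\begin{proof}
It fails at the root of a model on a finite tree \cite{CZ}. Let $n\ge2$
bound the height and the branching of this tree. Map root to root. If
$t$ is mapped to a point $e$ with children $e_1,\dots,e_k$, map $tj$ to
$e_{\min(j,k)}$, or to $e$ if $k=0$. This is a surjective p-morphism, so
the valuation can be pulled back to $T_n$. \qed
\end{proof}

\section{Diagonal Rewrite Systems}\label{sec:systems}

We fix $n\ge2$. The indices $i$ and $j$ range over $\{1,\dots,n\}$.

\subsection{The One-rule System $P_n$}

The language has a binary predicate $\in$ and a constant $r$.

\begin{definition}[The system $P_n$]
Let $\bar y$ be a list of variables $y_{ijk}$, for $1 \le j<k\le n$ and
all $i$. Put
\begin{gather*}
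A_{ij} = \bigwedge_{h<j} r\subseteq y_{ihj} \;\wedge\;
         \bigwedge_{k>j} \neg\, r\in y_{ijk},\\
F_{n+1}=\bot, \qquad F_i=\bigvee_j\,(A_{ij}\imp F_{i+1}).
\end{gather*}
The system $P_n$ consists of the rule
$r\in r \rew \neg\forall\bar y\,F_1$.
\end{definition}

Every atom of the right-hand side has a bound variable as an argument,
so $P_n$ terminates.

\subsection{The Systems $R_n$ and $R_\infty$}

We now add a unary predicate $\eps$, which decodes a term into a
proposition, and binary function symbols $\mem$ and $\sub$. We also add
a constant for each leaf, unary predicates $a_{ij}$, unary function
symbols $d_i$, and a ternary predicate $J_S$ for each set $S$ of leaves.
Let $D_i(w)=\bigvee_j a_{ij}(w)$ and $D_{n+1}(w)=\bot$. The first rules
are
\begin{gather}
a_{ij}(\ell)\rew\top \ \text{ if } \ell_i=j, \qquad
a_{ij}(\ell)\rew\bot \ \text{ otherwise}, \label{r:a}\\
J_S(\ell,x,y)\rew\eps(x) \ \text{ if } \ell\in S, \qquad
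J_S(\ell,x,y)\rew\eps(y) \ \text{ otherwise}, \label{r:J}\\
\eps(d_i(w))\rew D_i(w), \quad \eps(\mem(x,y))\rew x\in y, \quad
\eps(\sub(x,y))\rew x\subseteq y. \label{r:eps}
\end{gather}
We denote a set $S$ of leaves by the condition that defines it, as in
$J_{\ell_i=j}$.

\begin{definition}[Hypotheses]
The finite list $\HH(w)$ consists of the propositions
\begin{align*}
\Ex_{ijk}(w) &= a_{ij}(w)\imp a_{ik}(w)\imp\bot \qquad (j\ne k),\\
\Id_S(w) &= \forall x\,(\eps(x)\imp J_S(w,x,x)),\\
\Gate_{ij}(w) &= \forall x\,\forall y\,
   (B_{ij}^1\imp\dots\imp B_{ij}^n\imp\eps(x)),
\end{align*}
where
\begin{align*}
B_{ij}^k &= a_{ik}(w)\imp J_{\ell_i=k}(w,x,y) && (k\ne j),\\
B_{ij}^j &= a_{ij}(w)\imp \bigvee_h\,\bigl(a_{i+1,h}(w)\wedge
   J_{\ell_i=j,\,\ell_{i+1}=h}(w,x,y)\bigr) && (i<n),\\
B_{nj}^j &= a_{nj}(w)\imp\bot .
\end{align*}
\end{definition}

One may think of $w$ as a hidden leaf. A call to $\Gate_{ij}$ reveals
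its $i$th coordinate. If this coordinate is $j$, however, the caller
must first name the next one.

\begin{definition}[The systems $R_n$ and $R_\infty$]
Enumerate the leaves as $\ell^1,\dots,\ell^m$, where $m=n^n$, and let
$\bar y=y_1,\dots,y_{m-1}$. The \emph{links} are the terms
\[
c_1=\mem(r,y_1),\qquad c_k=\sub(y_{k-1},y_k)\ \ (1<k<m),\qquad
c_m=\sub(y_{m-1},r).
\]
With $H_1,\dots,H_p$ the members of $\HH$, put
\begin{align*}
\Slot_k &= \exists z\,J_{\{\ell^k\}}(w,c_k,z),\\
\Out &= \Bigl(a_{11}(w)\wedge\bigwedge_{\ell^k_1=1}\Slot_k\Bigr)\vee
  \Bigl(\bigl(\textstyle\bigvee_{j\ne1}a_{1j}(w)\bigr)\wedge
  \displaystyle\bigwedge_{\ell^k_1\ne1}\Slot_k\Bigr),\\
U(\bar y) &= \forall w\,(H_1(w)\imp\dots\imp H_p(w)\imp\Out).
\end{align*}
The system $R_n$ consists of the rules (\ref{r:a})--(\ref{r:eps}) and
\begin{equation}
r\in r\rew\forall\bar y\,\neg U(\bar y). \label{r:diag}
\end{equation}
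The system $R_\infty$ is the union of the $R_n$. They share $\in$,
$\eps$, $\mem$ and $\sub$, and each has its own copy of the other
symbols, including $r$.
\end{definition}

These systems are orthogonal, $R_n$ is finite and $R_\infty$ is
decidable. The right-hand side of (\ref{r:diag}) is irreducible, since
the first argument of each of its atoms is a bound variable. So an atom
with predicate $\in$ or $a_{ij}$ rewrites at most once. An $\eps$-atom
rewrites only to a combination of such atoms, and a $J_S$-atom only to
an $\eps$-atom. Hence the systems terminate.

\section{Results}\label{sec:results}

\subsection{On the Formulas Refuted by $P_n$ and $R_n$}\label{sec:refuted}

All derivations in this subsection are intuitionistic. In the next two
lemmas the $a_{ij}$ are arbitrary propositions and
$q_t=\bigwedge_{i\le|t|}a_{i,t_i}$. We call the $a_{ij}$
\emph{exclusive} when we assume $\neg(a_{ij}\wedge a_{ik})$ for all
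$j\ne k$. Then $q_s$ and $q_t$ are contradictory if $s$ and $t$ are
incomparable.

\begin{lemma}\label{lem:free}
Let $\varphi$ have no disjunction and fail at the root of a model on
$T_n$. Put $f_{n+1}=\bot$ and $f_i=\bigvee_j(a_{ij}\imp f_{i+1})$. There
is an instance $\varphi^\circ$ of $\varphi$ that entails $f_1$, assuming
that the $a_{ij}$ are exclusive and that $\neg\bigwedge_j\neg a_{ij}$
holds for all $i$.
\end{lemma}
\begin{proof}
Let $e_t$ be $q_t\imp f_{|t|+1}$. We use two facts.
\begin{enumerate}
\item[(i)] If $s\le t$ then $e_t\vdash e_s$. It is enough to take
  $t=sj$, and then $e_t$ and $q_s$ give the $j$th disjunct of
  $f_{|s|+1}$.
\item[(ii)] If $t\not\le s$ then $q_t\vdash e_s$. This is clear if $s$
  and $t$ are incomparable. If $s<t$, then $q_t$ refutes $a_{|s|+1,j}$
  for any $j\ne t_{|s|+1}$, which gives a disjunct of $f_{|s|+1}$.
\end{enumerate}
Substitute $\bigwedge_{t\nVdash p}e_t$ for each variable $p$. We show by
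induction on a formula $\psi$ without disjunction that $\psi^\circ$ is
equivalent to $\bigwedge_{t\nVdash\psi}e_t$. Variables, $\top$ and
$\wedge$ are immediate. For $\bot$, the assumptions give
$\neg\neg\bigvee_\ell q_\ell$, while $e_\ell$ is $\neg q_\ell$.

Consider $\psi\imp\theta$. Assume $\psi^\circ$, and $e_t$ for all
$t\nVdash\psi\imp\theta$. A node that does not force $\theta$ fails to
force $\psi$ or $\psi\imp\theta$, so we get $\theta^\circ$. Conversely,
assume $\psi^\circ\imp\theta^\circ$ and let $t\nVdash\psi\imp\theta$.
Choose $s\ge t$ with $s\Vdash\psi$ and $s\nVdash\theta$. From $q_s$ we
get $\psi^\circ$ by (ii), hence $\theta^\circ$, hence $e_s$ and
$f_{|s|+1}$. This proves $e_s$, and $e_t$ follows by (i).

As the root does not force $\varphi$, $\varphi^\circ$ entails
$\top\imp f_1$. \qed
\end{proof}

\begin{proposition}\label{prop:Pref}
If $\varphi$ has no disjunction and fails at the root of a model on
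$T_n$, then $P_n$ refutes $\varphi$.
\end{proposition}
\begin{proof}
Take $a_{ij}=A_{ij}$ for $j<n$ and $a_{in}=\bigwedge_{j<n}\neg A_{ij}$,
so that $\neg\bigwedge_j\neg a_{ij}$ holds. Assume
$\forall\bar y\,\varphi^\circ$.

Suppose $r\in r$. For $j<k$, $A_{ij}$ gives $\neg\, r\in y_{ijk}$ and
$A_{ik}$ gives $r\subseteq y_{ijk}$, which is contradictory. So the
$a_{ij}$ are exclusive and $A_{ij}\vdash a_{ij}$ for all $j$. By
downward induction $f_i\vdash F_i$. Lemma~\ref{lem:free} now gives
$\forall\bar y\,F_1$, which contradicts
$r\in r\equiv\neg\forall\bar y\,F_1$.

We have thus derived $\neg\, r\in r$. Substitute $r$ for all of
$\bar y$. Every $A_{ij}$ becomes provable, so $F_i$ entails $F_{i+1}$
and $F_1$ entails $\bot$. This proves $\neg\forall\bar y\,F_1$, that is
$r\in r$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:general}
Let $\varphi$ fail at the root of a model on $T_n$. Put
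$D_i=\bigvee_j a_{ij}$ and $D_{n+1}=\bot$. There is an instance
$\varphi^*$ of $\varphi$ that entails $D_1$, assuming that the $a_{ij}$
are exclusive and that, for all $i$ and $j$,
\begin{equation}
(a_{ij}\imp D_{i+1})\imp D_i. \label{eq:G}
\end{equation}
\end{lemma}
\begin{proof}
Substitute $\bigvee_{t\Vdash p}q_t$ for each variable $p$ (or $\bot$ if
no node forces $p$). We prove by induction on $\psi$:
\begin{enumerate}
\item[(a)] if $t\Vdash\psi$ then $q_t\vdash\psi^*$;
\item[(b)] if $t\nVdash\psi$ then $q_t,\psi^*\vdash D_{|t|+1}$.
\end{enumerate}
For a variable $p$, (a) is clear. For (b), a node $s\Vdash p$ is either
incomparable with $t$, or strictly above $t$ and then
$q_s\vdash D_{|t|+1}$. The cases of $\top,\bot,\wedge,\vee$ are
immediate. For $\psi\imp\theta$ we use an inner induction on $n-|t|$.

(a) If $t\Vdash\theta$, use (a) for $\theta$. Otherwise $t\nVdash\psi$,
so $q_t$ and $\psi^*$ give $D_{|t|+1}$. If $|t|=n$ this is $\bot$. If
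not, each of its disjuncts gives $q_{tj}$ for a child $tj$, and the
inner hypothesis yields $\theta^*$.

(b) If $t\Vdash\psi$ and $t\nVdash\theta$, use (a) for $\psi$ and (b)
for $\theta$. Otherwise some child $tj$ does not force $\psi\imp\theta$.
The inner hypothesis gives $a_{|t|+1,j}\imp D_{|t|+2}$, and (\ref{eq:G})
gives $D_{|t|+1}$.

The lemma is (b) at the root. \qed
\end{proof}

\begin{proposition}\label{prop:Rref}
If $\varphi$ fails at the root of a model on $T_n$, then $R_n$ refutes
$\varphi$.
\end{proposition}
\begin{proof}
Take $a_{ij}=a_{ij}(w)$ in Lemma~\ref{lem:general}, and assume
$\forall w\,\varphi^*$.

\emph{Step 1: $\HH(w)$ entails $D_1(w)$.} The $\Ex_{ijk}(w)$ give
exclusivity. For (\ref{eq:G}), assume $a_{ij}(w)\imp D_{i+1}(w)$ and
instantiate both $x$ and $y$ in $\Gate_{ij}(w)$ by $d_i(w)$. Its
conclusion becomes $D_i(w)$. Each $a_{ik}(w)$ entails $D_i(w)$, hence
every $J_S(w,d_i(w),d_i(w))$ by $\Id_S(w)$. This gives the premisses
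$B^k_{ij}$ for $k\ne j$ and, with our assumption, $B^j_{ij}$. So
Lemma~\ref{lem:general} applies.

\emph{Step 2: $\neg\, r\in r$.} Suppose $r\in r$ and substitute $r$ for
all of $\bar y$. Then every $\eps(c_k)$ holds. From $\HH(w)$ we get each
$\Slot_k$, with witness $c_k$, and we get $D_1(w)$ by Step~1. Hence
$U(r,\dots,r)$, which contradicts
$r\in r\equiv\forall\bar y\,\neg U(\bar y)$.

\emph{Step 3: $\HH(\ell)$ is provable for each leaf $\ell$.} This is
clear for $\Ex$ and $\Id$. For $\Gate_{ij}(\ell)$, if $\ell_i=k\ne j$
then $B^k_{ij}\equiv\top\imp\eps(x)$. If $\ell_i=j$ and $i<n$, then
$B^j_{ij}$ gives a disjunction in which one member is
$\top\wedge\eps(x)$ and the others are $\bot\wedge\eps(y)$. If
$\ell_i=j$ and $i=n$, it gives $\bot$.

\emph{Step 4: $U(\bar y)$ entails $r\in r$.} Instantiate $w$ by
$\ell^k$. Step~3 gives $\Out$. The disjunct that does not contain
$\Slot_k$ is refutable, and $\Slot_k\equiv\exists z\,\eps(c_k)$. So we
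obtain $r\in y_1$, $y_1\subseteq y_2$, \dots, $y_{m-1}\subseteq r$,
hence $r\in r$.

Steps 2 and 4 give $\forall\bar y\,\neg U(\bar y)$, that is $r\in r$,
which contradicts Step~2. \qed
\end{proof}

\subsection{A Pre-model for $P_n$}

\begin{proposition}\label{prop:Pmodel}
$P_n$ has a pre-model, both for reduction and for ultra-reduction.
\end{proposition}
\begin{proof}
The argument is the same for both relations. The domain is
$\CC\times\CC^{\CC}$, and $\in$ maps the arguments $(X,G)$ and $(X',G')$
to $G'(X)$. Interpret $r$ by $(K,\id)$, where $K$ is a candidate to be
chosen. Then $r\in r$ denotes $K$.

If $y$ denotes $(X,G)$, then $r\subseteq y$ denotes
$\tilde\forall\{Z\timp G(Z)\mid Z\in\CC\}$, which does not involve $K$.
The atom $r\in y$ denotes $G(K)$, which ranges over all of $\CC$ as $G$
varies. No free variable is shared by two conjuncts of $A_{ij}$. So the
set $\mathcal{A}_{ij}$ of the denotations of $A_{ij}$, under all
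assignments, does not depend on $K$.

Let $M_i$ be the intersection of the denotations of $F_i$ under all
assignments. For non-empty families, the definitions give
\[
\bigcap_\kappa(X_\kappa\tor Y_\kappa)=
  \Bigl(\bigcap_\kappa X_\kappa\Bigr)\tor\Bigl(\bigcap_\kappa Y_\kappa\Bigr),
\qquad
\bigcap_\kappa(X\timp Y_\kappa)=X\timp\bigcap_\kappa Y_\kappa .
\]
Since $A_{ij}$ and $F_{i+1}$ have no free variable in common, $M_i$ is
the $\tor$-disjunction over $j$ of the candidates
$\bigcap_{X\in\mathcal{A}_{ij}}(X\timp M_{i+1})$. Also $M_{n+1}=\SN$. So
$M_1$ does not depend on $K$. By the definition of $\tilde\forall$, the
denotation of $\forall\bar y\,F_1$ is determined by $M_1$. The
right-hand side of the rule therefore denotes a fixed candidate, and we
choose it as $K$. \qed
\end{proof}

\subsection{Uniformity of Evaluation}\label{sec:unif}

From now on typing is modulo $R_\infty$ and there is no ultra-reduction.
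Fix an infinite context $\Gamma_\infty$ with infinitely many variables
of each proposition. A \emph{proof of $A$} is a term of type $A$ in a
finite part of $\Gamma_\infty$.

An \emph{evaluation context} $E$ is a stack of eliminations with a hole
$\Box$ in principal position. A \emph{head step} contracts the redex
$\pi$ in $E[\pi]$. Head steps are deterministic and stable under
substitution. We write $\pi\Downarrow^k V$, and say that $\pi$ \emph{has
value} $V$, if $\pi$ reaches the value $V$ in $k$ head steps. We use
three facts.
\begin{enumerate}
\item[(H1)] $E[\pi]\Downarrow^k V$ if and only if
  $\pi\Downarrow^{k'}V'$ and $E[V']\Downarrow^{k-k'}V$ for some $k'$ and
  $V'$.
\item[(H2)] A typable term without a head step is a value or has the
  form $E[\alpha]$. A term $E[\alpha]$ has no value.
\item[(H3)] If a typable term in $\SN$ reduces to a value, then it has a
  value of the same kind.
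\end{enumerate}
The last one follows from (H2) and confluence, since reduction preserves
the form $E[\alpha]$ and the kind of a value.

We first show that a proof of $\eps(x)$, with $x$ a variable, can only
return something that it has been given.

\begin{definition}[Containers and accessors]
Fix distinct variables $x$ and $y$. \emph{Containers} are the
propositions
\[
A::=\eps(x)\mid\eps(y)\mid\top\mid\bot\mid A\wedge A\mid A\vee A\mid
\top\imp A\mid\bot\imp A .
\]
Their \emph{accessors} are evaluation contexts, defined inductively. The
hole $\Box$ is an accessor of $\eps(x)$. If $\acc$ is an accessor of
$A$, then
\begin{itemize}
\item $\acc[\fst\,\Box]$ is one of $A\wedge B$, and $\acc[\snd\,\Box]$
  is one of $B\wedge A$;
\item $\cas(\Box,\alpha.\acc[\alpha],\beta.\omega)$ is one of $A\vee B$,
  and $\cas(\Box,\beta.\omega,\alpha.\acc[\alpha])$ is one of $B\vee A$,
  where $\omega$ is an arbitrary free proof variable;
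\item $\acc[\Box\,\nu]$ is one of $B\imp A$, if $\nu$ is a proof of $B$.
\end{itemize}
\end{definition}

An accessor thus follows a path to one occurrence of $\eps(x)$.

\begin{lemma}[Selection]\label{lem:select}
Let $\Gamma,\alpha_1{:}A_1,\dots,\alpha_q{:}A_q\vdash\pi:\eps(x)$, where
the $A_i$ are containers and $\Gamma\subseteq\Gamma_\infty$ has no free
$x$ or $y$. Let $\sigma$ map $x$ and $y$ to terms and each $\alpha_i$ to
a proof of $A_i\sigma$. If $\pi\sigma\Downarrow^k V$, then
$\acc[\alpha_i\sigma]\Downarrow^{k'}V$ for some $i$, some accessor
$\acc$ of $A_i$ and some $k'\le k$. If $\pi$ is not of the form
$E[\alpha_i]$, we can take $k'<k$.
\end{lemma}
\begin{proof}
We use induction on $k$, then on the size of $\pi$. If $\pi$ has a head
step, so does $\pi\sigma$, and the induction hypothesis gives $k'<k$.
Otherwise, as $\eps(x)$ is an irreducible atom, $\pi$ is not a value, so
$\pi=E[\alpha]$. Since $\pi\sigma$ has a value, $\alpha$ is some
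$\alpha_i$. If $E=\Box$ then $A_i=\eps(x)$ and we are done. If not,
consider the elimination applied to $\alpha_i$. It is not $\abo$, since
$\pi\sigma$ has a value.

Suppose it is a projection or an application, say $\pi=E'[e]$ with $e$
one of $\fst\,\alpha_i$, $\snd\,\alpha_i$, $\alpha_i\,\nu$. The type of
$e$ is a container. Replace $e$ by a new variable $\alpha'$ of this
type, and map $\alpha'$ to $e\sigma$. The term $\pi$ gets smaller and
$\pi\sigma$ is unchanged, so the induction hypothesis applies. If the
accessor it gives is for $\alpha'$, compose it with the elimination.

Suppose $\pi=E'[\cas(\alpha_i,\beta_1.\pi_1,\beta_2.\pi_2)]$, and say
$\alpha_i\sigma\Downarrow^{k_1}\inl\,\pi'$. Extend $\sigma$ by
$\beta_1\mapsto\pi'$. Then $E'[\pi_1]\sigma\Downarrow^{k-k_1-1}V$ and
the induction hypothesis applies. If the accessor $\acc$ it gives is for
$\beta_1$, then
$\cas(\alpha_i\sigma,\beta_1.\acc[\beta_1],\beta_2.\omega)$ reaches $V$
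in at most $k$ steps. \qed
\end{proof}

Fix $n$, a term variable $w$ and, for each $H\in\HH$, a proof variable
$\gamma_H$ outside $\Gamma_\infty$.

\begin{definition}[Test]
Let $\pi$ be a proof-term and $\ell$ a leaf. An \emph{$\ell$-test} for
$\pi$ is a substitution $\sigma$, together with a context $\Delta$ in
which $\pi[\ell/w]$ is typable, such that:
\begin{itemize}
\item $\sigma$ maps $w$ to $\ell$, and each $\alpha{:}A$ of $\Delta$ to
  a proof of $A$;
\item each $\gamma_H$ has type $H(\ell)$ in $\Delta$;
\item every other variable of $\Delta$ has type $\top$ or is mapped to a
  variable.
\end{itemize}
\end{definition}

The proofs substituted for the $\gamma_H$ are arbitrary and may depend
on $\ell$. The next lemma says that a single term still cannot use them
to learn anything new about $\ell$.

\begin{lemma}[Uniformity]\label{lem:unif}
Let $s$ be a node and $\pi$ a proof-term. For each leaf $\ell\ge s$, let
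$\sigma_\ell$ be an $\ell$-test for $\pi$ such that
$\pi\sigma_\ell\Downarrow^{k_\ell}V_\ell$. Then all the $V_\ell$ have
the same kind.
\end{lemma}
\begin{proof}
We use induction on $\sum_{\ell\ge s}k_\ell$, for all $s$ and $\pi$. If
$\pi$ has a head step we perform it, and every $k_\ell$ decreases. If
$\pi$ is a value there is nothing to prove. Otherwise $\pi=E[\alpha]$,
and each $\alpha\sigma_\ell$ has a value by (H1).

If $\alpha$ is not a $\gamma_H$, then $\alpha\sigma_\ell$ is not a
variable, so it is a proof of $\top$ and its value is $I$. No
elimination applies to $\top$, so $E=\Box$ and every $V_\ell$ is $I$.

Let $\alpha=\gamma_H$. By typing, the first eliminations of $E$ supply
the arguments that $H$ expects: two proofs for $\Ex$, a term and a proof
for $\Id$, two terms and $n$ proofs for $\Gate$. If some are missing,
the type of $\pi[\ell/w]$ starts with $\forall$ for all $\ell$, or with
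$\imp$ for all $\ell$, and this determines the kind of $V_\ell$.

So assume $\pi=E'[c]$, where $c$ is $\gamma_H$ applied to all its
arguments. Each $c\sigma_\ell$ has a value $V'_\ell$. Then $H$ is not an
$\Ex_{ijk}$, as no value has type $\bot$. In the two remaining cases we
apply Lemma~\ref{lem:select} to the proof $\gamma_H\sigma_\ell$ applied
to fresh variables. These variables stand for the arguments of
$c\sigma_\ell$, and the normal forms of their types are containers. We
obtain an accessor that reaches $V'_\ell$ from one argument in strictly
fewer steps than $c\sigma_\ell$.

If $H=\Id_S$, then $c=\gamma_H\,u\,b$ and the accessor is $\Box$. The
$\sigma_\ell$ are tests for $E'[b]$, because
$J_S(\ell,u,u)\equiv\eps(u)$. By (H1), $E'[b]\sigma_\ell$ reaches
$V_\ell$ in fewer than $k_\ell$ steps, and the induction hypothesis
concludes.

If $H=\Gate_{ij}$, then $c=\gamma_H\,u\,u'\,b_1\cdots b_n$. At the leaf
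$\ell$, the atom $\eps(x)$ occurs at most once in the normal forms of
$B^1_{ij},\dots,B^n_{ij}$. This determines the accessor, up to its
variables $\omega$ and a proof $\nu_\ell$ of $\top$:
\begin{enumerate}
\item[(1)] if $\ell_i\ne j$, the term that reaches $V'_\ell$ is
  $(b_{\ell_i}\sigma_\ell)\,\nu_\ell$;
\item[(2)] if $\ell_i=j$, then $i<n$ and this term is
  $\mathsf{get}_{\ell_{i+1}}[(b_j\sigma_\ell)\,\nu_\ell]$, where
  $\mathsf{get}_h$ accesses the second component of the $h$th disjunct.
\end{enumerate}
Let $\beta$ and $\omega$ be fresh. Extend each $\sigma_\ell$ by mapping
$\beta{:}\top$ to $\nu_\ell$, and $\omega$ to a variable of type
$\eps(u[\ell/w])$. There are two cases.

\emph{Some node $t\ge s$ has length $i$ and $t_i=j$.} Every leaf
$\ell\ge t$ falls under (2), so $i<n$ and $(b_j\,\beta)\sigma_\ell$ has
a value in fewer than $k_\ell$ steps. Since $\mathsf{get}_{\ell_{i+1}}$
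does not end in a branch $\omega$, this value has kind $\inl$ if
$\ell_{i+1}=1$ and kind $\inr$ otherwise. Both possibilities occur above
$t$, because $n\ge2$. This contradicts the induction hypothesis for $t$
and $b_j\,\beta$, so this case does not arise.

\emph{There is no such node.} Then either $i\le|s|$ and $s_i\ne j$, or
$i<|s|$ and $s_i=j$. Let $c'$ be $b_{s_i}\,\beta$ in the first case and
$\mathsf{get}_{s_{i+1}}[b_j\,\beta]$ in the second. This term is the
same for all $\ell\ge s$, and it has the type of $c$ at each of them.
The $\sigma_\ell$ are thus tests for $E'[c']$, and $E'[c']\sigma_\ell$
reaches $V_\ell$ in fewer than $k_\ell$ steps. The induction hypothesis
concludes. \qed
\end{proof}

The \emph{side} of a leaf $\ell$ is $\inl$ if $\ell_1=1$ and $\inr$
otherwise. The side of $\ell^k$ selects the disjunct of $\Out$ that
contains $\Slot_k$.

\begin{proposition}\label{prop:fail}
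For every proof $\pi$ of an instance $U(\bar u)$ there is a leaf $\ell$
with the following property. For all proofs $g_1,\dots,g_p$ of
$H_1(\ell),\dots,H_p(\ell)$ such that $\pi\,\ell\,g_1\cdots g_p\in\SN$,
this term does not reduce to a value whose kind is the side of $\ell$.
\end{proposition}
\begin{proof}
Otherwise, choose a counterexample at each leaf, and take $w$ fresh for
$\pi$. By (H3) we get tests for $\pi\,w\,\gamma_{H_1}\cdots\gamma_{H_p}$
at all the leaves, whose values have kind $\inl$ at some and $\inr$ at
others. This contradicts Lemma~\ref{lem:unif} at the root. \qed
\end{proof}

\subsection{Strong Normalization of $R_\infty$}

Proposition~\ref{prop:fail} is about typed arguments only. We therefore
use a variant of pre-models in which, as with Girard's typed candidates
\cite{GLT}, implications are tested only on typed arguments.

\begin{definition}[Interpretation]
Choose a candidate $K_n$ for each $n\ge2$. The domain is the set of
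triples $(u,X,G)$ with $u$ a term, $X\in\CC$ and $G\in\CC^{\CC}$. For an
assignment $\rho$, we write $A\rho$ for the result of substituting the
first components of $\rho$ in $A$.

On arguments $e=(u,X,G)$, $e'=(u',X',G')$ and $e''=(u'',X'',G'')$, the
predicates take the values
\[
\hat\eps(e)=X,\qquad \hat\in(e,e')=G'(X),\qquad \hat a_{ij}(e)=\SN,
\]
and $\hat J_S(e,e',e'')$ is $X'$ if $u\in S$ and $X''$ otherwise. Both
$\top$ and $\bot$ denote $\SN$, and
\begin{align*}
\den{A\imp B}_\rho &= \{\pi\mid \pi\,\pi'\in\den{B}_\rho
   \text{ for every proof } \pi' \text{ of } A\rho \text{ in }
   \den{A}_\rho\},\\
\den{A\wedge B}_\rho &= \{\pi\mid \fst\,\pi\in\den{A}_\rho,\
   \snd\,\pi\in\den{B}_\rho\},\\
\den{A\vee B}_\rho &= \den{A}_\rho\tor\den{B}_\rho,\\
\den{\forall x\,A}_\rho &= \{\pi\mid \pi\,u\in\den{A}_{\rho,x:=(u,X,G)}
   \text{ for all } u,X,G\},\\
\den{\exists x\,A}_\rho &= \{\pi\in\SN\mid \text{if }
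   \pi\rhd^*\langle u,\pi'\rangle \text{ then }
   \pi'\in\den{A}_{\rho,x:=(u,X,G)} \text{ for some } X,G\}.
\end{align*}
A function symbol $f$ returns a triple whose first component is $f$
applied to the first components of its arguments, and whose third
component is $\id$. The second component is $\SN$ for a leaf, and $K_n$
for the constant $r$ of $R_n$. For $d_i$, $\mem$ and $\sub$, it is the
denotation of the right-hand side of the corresponding rule
(\ref{r:eps}).
\end{definition}

These right-hand sides contain no function symbol, so the definition is
not circular. Rules (\ref{r:a})--(\ref{r:eps}) are valid by
construction: their two sides have the same denotation.

\begin{lemma}[Adequacy]\label{lem:adequacy}
Every $\den{A}_\rho$ is a candidate. If rule (\ref{r:diag}) is valid for
every $n$, then $R_\infty$ is strongly normalizing.
\end{lemma}
\begin{proof}
The first claim is the usual induction on $A$ \cite{GLT}. For an
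implication we use that $\den{A}_\rho$ contains a variable of
$\Gamma_\infty$ of type $A\rho$, and that the reducts of a proof of
$A\rho$ are proofs of $A\rho$.

Denotations commute with the substitution of terms, and congruent
propositions have the same proofs. So if all rules are valid, $A\equiv B$
implies $\den{A}_\rho=\den{B}_\rho$. We now show, by induction on the
derivation of $\Gamma\vdash\pi:A$, that
$\pi\rho\sigma\in\den{A}_\rho$ whenever $\sigma$ maps each $\alpha{:}B$
of $\Gamma$ to a proof of $B\rho$ in $\den{B}_\rho$.

The axiom rule, the eliminations of $\imp,\wedge,\forall$ and the
introductions of $\top,\vee,\exists$ follow from the clauses and closure
under reduction. The other rules follow from a standard property, proved
by induction on reduction lengths. An elimination whose immediate
subterms are in $\SN$ belongs to a candidate $X$, provided that whenever
its principal subterm reduces to a matching value, the resulting
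contractum is in $X$. A subterm under a binder is seen to be in $\SN$ by
applying the induction hypothesis with a variable for the bound one.

The restriction to typed arguments adds one obligation. The argument of
an $\imp$-elimination, and the component substituted in a $\vee$- or
$\exists$-elimination, must be proofs of the expected propositions. This
holds because typing is stable under substitution and reduction.

Finally, take $\rho(x)=(x,\SN,\id)$ and let $\sigma$ be a renaming into
$\Gamma_\infty$. We get $\pi\in\SN$. \qed
\end{proof}

\begin{proposition}\label{prop:indep}
For each $n$, the denotation of $\forall\bar y\,\neg U(\bar y)$ does not
depend on the chosen candidates.
\end{proposition}
\begin{proof}
Only $K=K_n$ can matter, and we show it as a superscript. By the clauses
for $\forall$ and $\imp$, the denotation is determined by the set of
pairs $(\bar u,\pi)$ such that $\pi$ is a proof of $U(\bar u)$ and
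$\pi\in\den{U}^K_\rho$ for some $\rho$ with first components $\bar u$.
Take such a pair, with $\rho(y_h)=(u_h,X_h,G_h)$, and another candidate
$K'$. It is enough to find $\rho'$, with the same first components, such
that $\pi\in\den{U}^{K'}_{\rho'}$.

Let $\ell^k$ be the leaf that Proposition~\ref{prop:fail} gives for
$\pi$. Obtain $\rho'$ from $\rho$ by replacing $G_h$, for each $h<k$, by
the constant function with value $G_h(K)$. Let
$C_h=\den{\eps(c_h)}^K_\rho$ and $C'_h=\den{\eps(c_h)}^{K'}_{\rho'}$. We
claim that $C_h\subseteq C'_h$ for all $h\ne k$.
\begin{itemize}
\item If $h=1<k$, both sets are $G_1(K)$.
\item If $1<h<k$, the condition that $C'_h$ imposes for
  $z:=(u,X,G)$ is the one that $C_h$ imposes for $z:=(u,K,G)$.
\item If $h>k$, the link is an inclusion. Its denotation involves only
  the first and third components of its two arguments, and these have
  not changed.
\end{itemize}

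Now let $w:=(u,X,G)$. The denotations of the $H_i(w)$ depend only on
$u$. Let $g_1,\dots,g_p$ be proofs of $H_1(u),\dots,H_p(u)$ in these
denotations. The term $\pi\,u\,g_1\cdots g_p$ belongs to the denotation
of $\Out$ for $K$ and $\rho$. We must show that it belongs to the one
for $K'$ and $\rho'$.

If $u$ is not one of $\ell^1,\dots,\ell^m$, the two denotations are
equal, because no slot depends on its link. If $u=\ell^h$, only
$\Slot_h$ depends on its link, and the denotation of $\Out$ is monotone
in $C_h$. For $h\ne k$ the claim therefore concludes. For $h=k$, the
term is in $\SN$ and, by the choice of $\ell^k$, never reduces to an
injection into the disjunct that contains $\Slot_k$. The other disjunct
has the same denotation in both cases. \qed
\end{proof}

\begin{proposition}\label{prop:sn}
$R_\infty$ and all the $R_n$ are strongly normalizing.
\end{proposition}
\begin{proof}
Let $K_n$ be the candidate that $\forall\bar y\,\neg U(\bar y)$ denotes,
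according to Proposition~\ref{prop:indep}, for every choice. As
$r\in r$ denotes $K_n$, rule (\ref{r:diag}) is valid and
Lemma~\ref{lem:adequacy} applies. A term typable modulo $R_n$ is typable
modulo $R_\infty$. \qed
\end{proof}

\section{Normalization and Stronger Logics}\label{sec:logics}

\subsection{From Intuitionistic to Intermediate Logics}

\begin{theorem}\label{thm:main}
For a propositional formula $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is an intuitionistic theorem;
\item no strongly normalizing rewrite system refutes $\varphi$;
\item no finite, terminating and strongly normalizing rewrite system
  refutes $\varphi$;
\item $R_\infty$ does not refute $\varphi$.
\end{enumerate}
\end{theorem}
\begin{proof}
A system that refutes an intuitionistic theorem proves $\bot$, so (1)
implies (2). Clearly (2) implies (3), and it implies (4) by
Proposition~\ref{prop:sn}. If (1) fails, then by Lemma~\ref{lem:tree}
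and Proposition~\ref{prop:Rref} some $R_n$ refutes $\varphi$, and so
does $R_\infty$. As $R_n$ is finite, terminating and strongly
normalizing, both (3) and (4) fail. \qed
\end{proof}

So $R_\infty$ is strongly normalizing, and yet it becomes inconsistent
when any propositional scheme that is not intuitionistically valid is
added to the logic. By contrast, a super-consistent system has a
two-valued model, and so refutes no classical tautology.

\subsection{Cut Elimination in Sequent Calculus Modulo}

The systems $R_n$ do not enjoy cut elimination in the intuitionistic
sequent calculus. Indeed, the proof of Proposition~\ref{prop:Rref} uses
$\varphi^*$ only to obtain $D_1(w)$, so the sequent
$\forall w\,D_1(w)\vdash\bot$ is provable. A cut-free proof of it would
involve, up to $\equiv$, no atoms other than the $a_{1j}(u)$. It would
then be sound for the two-valued structure on the leaves given by
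(\ref{r:a}), where this sequent is false. Thus strong normalization does
not by itself take care of commutative cuts. For formulas without
disjunction we can have both.

\begin{theorem}\label{thm:one}
A formula without disjunction fails to be an intuitionistic theorem if
and only if it is refuted by a terminating one-rule system that has a
pre-model. The system can be chosen so that the intuitionistic sequent
calculus modulo this system has the cut elimination property.
\end{theorem}
\begin{proof}
A system with a pre-model is strongly normalizing, so it refutes no
intuitionistic theorem. Any other formula without disjunction is refuted
by some $P_n$, by Lemma~\ref{lem:tree} and
Proposition~\ref{prop:Pref}. By Proposition~\ref{prop:Pmodel}, $P_n$ has
a pre-model for reduction and one for ultra-reduction, and the latter
gives cut elimination. \qed
\end{proof}

This covers classical logic, G\"odel--Dummett logic, the logic of the
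weak excluded middle, and the logics of bounded depth or width, since
they all have axiomatizations without disjunction \cite{CZ}.

\begin{corollary}\label{cor:classical}
There is a terminating one-rule system with a pre-model and
intuitionistic cut elimination, modulo which the classical sequent
calculus proves the empty sequent. This system does not have classical
cut elimination and is not super-consistent. Its double-negation
translation is not strongly normalizing.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:one} to $\neg\neg p\imp p$. The resulting system
is classically inconsistent, so it has no two-valued model. The empty
sequent has no cut-free proof, as only a cut can have it as conclusion.
The double-negation translation of \cite{PNM} turns a classical proof of
the empty sequent into an intuitionistic proof of $\bot$ modulo the
translated system. \qed
\end{proof}

\section{Conclusion}

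Super-consistency is stable under $A$-translation \cite{AH}. Strong
normalization and the existence of a pre-model are not. The second
pre-model that Dowek and Werner require for the classical calculus
therefore cannot be deduced from the first. More generally, a criterion
that is necessary for strong normalization cannot guarantee consistency
in any propositional logic beyond the intuitionistic one. No adjustment
of super-consistency can both characterize normalization in natural
deduction and keep its classical consequences.

We have not determined what happens for formulas with disjunction when
commutative cuts are reduced. The proof of Lemma~\ref{lem:unif} relies
on a $\cas$ being blocked by a variable, and ultra-reduction removes
this property. We expect that the Kreisel--Putnam axiom can no longer be
refuted in that setting, but we have no proof. The logic obtained there
would be interesting to identify. By Theorem~\ref{thm:one}, its formulas
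without disjunction are exactly the intuitionistic ones.

Two other questions remain. One is whether a single finite system can
replace $R_\infty$. The other concerns schemes of predicate logic, such
as that of constant domains, which our construction does not address.

\begin{thebibliography}{99}

\bibitem{AH}
L.~Allali and O.~Hermant.
\newblock Semantic A-translations and super-consistency entail classical
cut elimination.
\newblock In {\em LPAR-19}, volume 8312 of {\em LNCS}. Springer, 2013.
arXiv:1401.0998.

\bibitem{BB}
F.~Barbanera and S.~Berardi.
\newblock Proof-irrelevance out of excluded-middle and choice in the
calculus of constructions.
\newblock {\em Journal of Functional Programming}, 6(3):519--525, 1996.

\bibitem{BHH}
A.~Brunel, O.~Hermant, and C.~Houtmann.
\newblock Orthogonality and Boolean algebras for deduction modulo.
\newblock In {\em TLCA}, volume 6690 of {\em LNCS}, pages 76--90.
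Springer, 2011.

\bibitem{CZ}
A.~Chagrov and M.~Zakharyaschev.
\newblock {\em Modal Logic}.
\newblock Oxford University Press, 1997.

\bibitem{Cou}
D.~Cousineau.
\newblock On completeness of reducibility candidates as a semantics of
strong normalization.
\newblock {\em Logical Methods in Computer Science}, 8(1:03), 2012.

\bibitem{dJ}
D.~H.~J. de~Jongh.
\newblock The maximality of the intuitionistic predicate calculus with
respect to Heyting's arithmetic (abstract).
\newblock {\em The Journal of Symbolic Logic}, 35:606, 1970.

\bibitem{TVA}
G.~Dowek.
\newblock Truth values algebras and proof normalization.
\newblock In {\em TYPES 2006}, volume 4502 of {\em LNCS}, pages
110--124. Springer, 2007.

\bibitem{Survey}
G.~Dowek.
\newblock Deduction modulo theory.
\newblock arXiv:1501.06523, 2015.

\bibitem{DHK}
G.~Dowek, Th.~Hardin, and C.~Kirchner.
\newblock Theorem proving modulo.
\newblock {\em Journal of Automated Reasoning}, 31:33--72, 2003.

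\bibitem{PNM}
G.~Dowek and B.~Werner.
\newblock Proof normalization modulo.
\newblock {\em The Journal of Symbolic Logic}, 68(4):1289--1316, 2003.

\bibitem{GLT}
J.-Y. Girard, Y.~Lafont, and P.~Taylor.
\newblock {\em Proofs and Types}.
\newblock Cambridge University Press, 1989.

\bibitem{Her}
H.~Herbelin.
\newblock On the degeneracy of $\Sigma$-types in presence of
computational classical logic.
\newblock In {\em TLCA}, volume 3461 of {\em LNCS}, pages 209--220.
Springer, 2005.

\bibitem{Lau}
H.~L\"auchli.
\newblock An abstract notion of realizability for which intuitionistic
predicate calculus is complete.
\newblock In {\em Intuitionism and Proof Theory}, pages 227--234.
North-Holland, 1970.

\bibitem{Plo}
G.~D. Plotkin.
\newblock LCF considered as a programming language.
\newblock {\em Theoretical Computer Science}, 5(3):223--255, 1977.

\bibitem{Rey}
J.~C. Reynolds.
\newblock Types, abstraction and parametric polymorphism.
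\newblock In {\em Information Processing 83}, pages 513--523.
North-Holland, 1983.

\bibitem{TvD}
A.~S. Troelstra and D.~van Dalen.
\newblock {\em Constructivism in Mathematics, An Introduction}.
\newblock North-Holland, 1988.

\end{thebibliography}

\end{document}
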